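\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newcommand{\calO}{\mathcal O}
\newcommand{\gog}{\mathfrak g}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gol}{\mathfrak l}
\newcommand{\gon}{\mathfrak n}
\newcommand{\gop}{\mathfrak p}
\newcommand{\goq}{\mathfrak q}
\newcommand{\gou}{\mathfrak u}
\newcommand{\gogl}{\mathfrak{gl}}
\newcommand{\goso}{\mathfrak{so}}
\newcommand{\gosp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
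\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Linear subspaces of nilpotent orbit closures]{Linear subspaces of nilpotent orbit closures and induced orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\calO$ be a nilpotent orbit in $\goso_N$ or in $\gosp_N$. We determine the largest dimension of a linear subspace of $\overline\calO$, up to an error which depends only on the rank of the matrices in $\calO$. For large $N$, and under a condition on the ranks of these matrices and of their squares, we find its exact value. As applications, we disprove in each of the types $B$, $C$, $D$ the conjecture of Panyushev and Yakimova on the largest ad-nilpotent ideals associated with an induced orbit, and we answer a question of the same authors by showing that the largest subspaces of $\overline\calO$ may all be disjoint from $\calO$.
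\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\gog$. Fix a Borel subgroup $B\subset G$, and let $\gou$ be the Lie algebra of its unipotent radical. The $B$-stable subspaces of $\gou$ are called \textit{ad-nilpotent ideals}. If $\gop\subset\gog$ is a parabolic subalgebra with Levi subalgebra $\gol$ and nilradical $\gop^{nil}$, and if $\calO'\subset\gol$ is a nilpotent orbit, then the \textit{induced orbit} $\Ind_\gol^\gog(\calO')$ is the $G$-orbit which meets $\calO'+\gop^{nil}$ in a dense subset. A nilpotent orbit is \textit{Richardson} if it is induced from a zero orbit, and it is \textit{rigid} if it is not induced from any proper Levi subalgebra.

A linear subspace $V\subset\gog$ is \textit{associated} with a nilpotent orbit $\calO$ if $V\subset\overline\calO$ and $V\cap\calO\neq\emptyset$. Every linear space of nilpotent elements is associated with a unique orbit. Following Panyushev and Yakimova \cite{PY}, we attach three numbers to $\calO$:
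\begin{itemize}
\item[$\bullet$] $d_\calO$, the largest dimension of a linear subspace of $\overline\calO$;
\item[$\bullet$] $\bar d_\calO$, the largest dimension of a linear subspace associated with $\calO$;
\item[$\bullet$] $d_{\max}(\calO)$, the largest dimension of an ad-nilpotent ideal associated with $\calO$.
\end{itemize}

The problem of computing $d_\calO$ goes back to Gerstenhaber \cite{Ge}, who proved that $d_\calO=\frac12\dim\calO$ in type $A$. For the full nilpotent cone it was solved in all types by Meshulam and Radwan \cite{MR}, and the extremal subspaces were determined by Draisma, Kraft and Kuttler \cite{DKK}. The ideals associated with a given orbit were studied by Sommers \cite{So}, with explicit computations in the exceptional types. For an arbitrary orbit, it is shown in \cite[Theorem 2.2]{PY} that
\begin{equation}\label{eq:PY}
d_{\max}(\calO)\leq\bar d_\calO\leq d_\calO\leq\tfrac12\dim\calO .
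\end{equation}
Equality holds throughout if $\calO$ is Richardson, and the last inequality is strict otherwise.

For the orbits which are not Richardson, several problems are left open in \cite{PY}. Adding $\gop^{nil}$ to an ideal of $\gol$ shows that $d_{\max}(\calO)\geq d_{\max}(\calO')+\dim\gop^{nil}$ whenever $\calO=\Ind_\gol^\gog(\calO')$. The computation of $d_{\max}$ would be reduced to the rigid orbits by the following statement.

\begin{conjecture}[{\cite[Conjecture 3.5]{PY}}]
Every non-rigid orbit can be written as $\calO=\Ind_\gol^\gog(\calO')$, with $\gol\neq\gog$, in such a way that $d_{\max}(\calO)=d_{\max}(\calO')+\dim\gop^{nil}$.
\end{conjecture}

Our first main result shows that the conjecture fails in each of the types $B$, $C$ and $D$, and by an unbounded amount. As usual, we label the nilpotent orbits of the classical Lie algebras by their Jordan types.

\begin{theorem}\label{teo1}
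Let $N\geq36$, and consider one of the following cases:
\begin{itemize}
\item[i)] $\gog=\goso_N$, $\calO$ has type $(5^3,4^2,3^2,2^2,1^{N-33})$, and $C=211$;
\item[ii)] $\gog=\gosp_N$, $\calO$ has type $(4^3,2^3,1^{N-18})$, and $C=56$.
\end{itemize}
Then $\calO$ is not rigid, and whenever $\calO=\Ind_\gol^\gog(\calO')$ with $\gol\neq\gog$ we have
\[
d_{\max}(\calO)\geq d_{\calO'}+\dim\gop^{nil}+\tfrac12N-C .
\]
In particular the conjecture is false as soon as $N>2C$.
\end{theorem}

By \eqref{eq:PY}, the same orbits rule out the analogues of the conjecture for $\bar d_\calO$ and $d_\calO$.

The theorem requires upper bounds for $d_{\calO'}$ which are much sharper than \eqref{eq:PY}. This brings us to two further problems, raised in \cite[Section 2]{PY}: what is the value of $d_\calO$, and is it always true that $\bar d_\calO=d_\calO$? From now on $G$ is either $SO_N$, in which case we set $\eps=0$, or $Sp_N$, in which case we set $\eps=1$. Given $\calO$, write $r_j=\rk(x^j)$ for $x\in\calO$, and define
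\[
\delta(\calO)=\max\Big\{\Big\lfloor\frac{r_1}2\Big\rfloor+\Big\lfloor\frac{r_2}2\Big\rfloor,\;
2\min\Big(\Big\lfloor\frac{r_1}2\Big\rfloor,\,r_2+\eps\Big)\Big\}.
\]

\begin{theorem}\label{teo2}
Every nilpotent orbit $\calO$ in $\goso_N$ or in $\gosp_N$ satisfies
\[
-\tfrac12r_1^2\leq d_\calO-\tfrac12\,\delta(\calO)N\leq r_1^2+r_1 .
\]
\end{theorem}

Thus, if the Jordan blocks of size at least $2$ are fixed and $N$ grows, the leading term of $d_\calO$ depends only on $r_1$ and $r_2$. For comparison, the leading term of $\frac12\dim\calO$ is $\frac12r_1N$.

The two leading terms agree precisely when $r_1$ is even and $r_1\leq2(r_2+\eps)$. This holds for instance for every orthogonal orbit with no Jordan block of size $2$. In this situation we can compute $d_\calO$ exactly. If $\nu$ is a partition of $k$, let $\calO(\nu)$ be the orbit induced from $\gogl_k\oplus\gog_{N-2k}$ by the orbit of type $\nu$ in the first factor and the zero orbit in the second one. Here $\gog_n$ stands for $\goso_n$ or $\gosp_n$, according to the type of $\gog$. Since all nilpotent orbits of $\gogl_k$ are Richardson, so is $\calO(\nu)$.

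\begin{theorem}\label{teo3}
Suppose that $r_1=2k$ with $1\leq k\leq r_2+\eps$, and that $N>4r_1^2$.
\begin{itemize}
\item[i)] Every subspace of $\overline\calO$ of dimension $d_\calO$ is associated with $\calO(\nu)$ for some partition $\nu$ of $k$, and
\[
d_\calO=\max\big\{\tfrac12\dim\calO(\nu)\;\big|\;\nu\vdash k,\ \calO(\nu)\subset\overline\calO\big\}.
\]
\item[ii)] If $\calO$ is not Richardson, then $d_\calO-\bar d_\calO\geq\frac12N-2r_1^2>0$.
\end{itemize}
\end{theorem}

Hence the second question has a negative answer in each of the types $B$, $C$ and $D$ (see Example \ref{es:negativo}). It was observed in \cite{PY} that $d_{\max}(\calO)$ can be smaller than $d_\calO$. That does not decide the question, because the degeneration of a subspace to a $B$-stable one may destroy its intersection with $\calO$. We degenerate instead under a subgroup of the stabilizer of a point of $\calO$. We then combine a classical lemma of Flanders \cite{Fl} with the construction which, in the work of Kraft and Procesi \cite{KP}, removes the first column of a Young diagram and exchanges orthogonal and symplectic forms. Outside the range of Theorem \ref{teo3} we do not determine the exact value of $d_\calO$.

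The paper is organized as follows. In Section \ref{sec:general} we state an upper bound for $\bar d_\calO$ (Theorem \ref{teo:bound}), and deduce from it Theorems \ref{teo2} and \ref{teo3}. The bound is proved in Section \ref{sec:proof}, and Theorem \ref{teo1} in Section \ref{sec:controesempi}.

\section{Linear subspaces and rank conditions}\label{sec:general}

Let $E=\mathbb C^N$ be the defining representation of $\gog$. Its invariant form satisfies $(u,v)=(-1)^\eps(v,u)$. For $u,v\in E$ define $u\cdot v\in\gog$ by
\[
(u\cdot v)(e)=(v,e)\,u-(-1)^\eps(u,e)\,v .
\]
This identifies $\gog$ with $\Lambda^2E$ if $\eps=0$ and with $S^2E$ if $\eps=1$, and for $y\in\gog$ we have
\begin{equation}\label{eq:bracket}
[y,u\cdot v]=(yu)\cdot v+u\cdot(yv).
\end{equation}
Given subspaces $U,U'\subset E$, we write $U\cdot U'$ for the span of the elements $u\cdot u'$ with $u\in U$ and $u'\in U'$. If $U$ is non-degenerate, then $\gog(U)=U\cdot U$ is the Lie algebra of its isometry group. We call a subspace \textit{isotropic} if the form vanishes identically on it.

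If $L\subset E$ is isotropic of dimension $k$, then $L\cdot L^\perp$ is the nilradical of the stabilizer of $L$, and
\begin{equation}\label{eq:nilradical}
\dim(L\cdot L^\perp)=k(N-2k)+\tfrac12k(k-1)+\eps k .
\end{equation}

We refer to \cite[Chapters 5--7]{CM} for the classification, the closure order and the induction of nilpotent orbits.

\begin{remark}\label{oss:chiusura}
The set of the $y\in\gog$ such that $\rk(y^j)\leq r_j$ for all $j$ is $\overline\calO$, unless $\calO$ is a very even orthogonal orbit. In the latter case it is the union of $\overline\calO$ and of a conjugate of $\overline\calO$ under $O_N$. As a linear subspace is irreducible, in all cases $d_\calO$ is the largest dimension of a subspace whose elements satisfy these rank conditions. Notice also that $\calO'\subset\overline\calO$ implies $\delta(\calO')\leq\delta(\calO)\leq r_1$.
\end{remark}

All our upper bounds come from the following theorem.

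\begin{theorem}\label{teo:bound}
Let $\calO$ be a non-zero nilpotent orbit.
\begin{itemize}
\item[i)] We have $\bar d_\calO\leq\frac12\delta(\calO)N+r_1^2+r_1$.
\item[ii)] If $\bar d_\calO>\frac12(r_1-1)N+r_1^2+r_1$, then $r_1$ is even and $\calO=\calO(\nu)$ for a partition $\nu$ of $r_1/2$.
\end{itemize}
\end{theorem}

We postpone the proof to Section \ref{sec:proof}, and first explain how Theorems \ref{teo2} and \ref{teo3} follow.

\subsection{The leading term of $d_\calO$}

\begin{proof}[Proof of Theorem \ref{teo2}]
A non-zero subspace of $\overline\calO$ is associated with a non-zero orbit $\calO'\subset\overline\calO$. So the upper bound follows from Theorem \ref{teo:bound} i) applied to $\calO'$, together with Remark \ref{oss:chiusura}.

For the lower bound we construct one subspace for each term in the definition of $\delta(\calO)$. Set $n=\lfloor N/2\rfloor$, and fix an isotropic flag $L_0\subset\dots\subset L_n$ with $\dim L_k=k$. An element $y\in L_k\cdot L_k^\perp$ maps $E$ into $L_k^\perp$, maps $L_k^\perp$ into $L_k$, and kills $L_k$. Hence
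\begin{equation}\label{eq:ranghi}
\rk(y)\leq2k,\qquad\rk(y^2)\leq k,\qquad y^3=0 .
\end{equation}

First take $k=\min(\lfloor r_1/2\rfloor,r_2+\eps)$. If $\eps=1$, the bilinear form $(e,y^2e')$ is skew-symmetric for every $y\in\gog$, so that $\rk(y^2)$ and $r_2$ are even. Thus in both types \eqref{eq:ranghi} gives $\rk(y^j)\leq r_j$ for all $j$, and by \eqref{eq:nilradical}
\[
d_\calO\geq k(N-2k)\geq kN-\tfrac12r_1^2 .
\]

Now take $k=\lfloor r_1/2\rfloor$ and $l=\lfloor r_2/2\rfloor$, and consider the subspace
\[
V=L_l\cdot L_k^\perp+L_k\cdot L_n\subset L_k\cdot L_k^\perp .
\]
Every $y\in V$ maps $L_l^\perp$ into $L_n$, and $L_n$ into $L_l$. Therefore $y^2(L_l^\perp)\subset L_l$ and $\rk(y^2)\leq2l$. Together with \eqref{eq:ranghi}, this shows that $V$ satisfies the rank conditions. Hence
\[
d_\calO\geq\dim V\geq l(N-2k)+(k-l)(n-k)\geq\tfrac12(k+l)N-2k^2 ,
\]
and we conclude because $2k^2\leq\frac12r_1^2$.
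\end{proof}

\subsection{The subspaces of largest dimension}

\begin{proof}[Proof of Theorem \ref{teo3}]
By assumption $\delta(\calO)=r_1\geq2$. Set $D=\frac12(r_1-1)N+r_1^2+r_1$. Theorem \ref{teo2} yields
\[
d_\calO-D\geq\tfrac12N-\tfrac32r_1^2-r_1\geq\tfrac12N-2r_1^2>0 .
\]

Let $\calO'\subset\overline\calO$ be a non-zero orbit which is not of the form $\calO(\nu)$ with $\nu\vdash k$. Then $\bar d_{\calO'}\leq D$. Indeed this follows from Theorem \ref{teo:bound} i) if the elements of $\calO'$ have rank less than $r_1$, and from Theorem \ref{teo:bound} ii) if they have rank $r_1$. Taking $\calO'=\calO$ we get ii).

It follows as well that a subspace of $\overline\calO$ of dimension $d_\calO$ must be associated with some $\calO(\nu)\subset\overline\calO$ with $\nu\vdash k$. These orbits are Richardson, so $\bar d_{\calO(\nu)}=\frac12\dim\calO(\nu)$, which proves i).
\end{proof}

\begin{example}\label{es:negativo}
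Theorem \ref{teo3} ii) applies to the following orbits. Both are rigid by Lemma \ref{lemma:induzione} below, hence they are not Richardson.
\begin{itemize}
\item[i)] The orbit of type $(4^2,3,2^2,1^{N-15})$ in $\goso_N$, for $N>400$. Here $r_1=10$ and $r_2=5$.
\item[ii)] The orbit of type $(4,3^2,2,1^{N-12})$ in $\gosp_N$, for $N>256$. Here $r_1=8$ and $r_2=4$.
\end{itemize}
\end{example}

\section{Proof of Theorem \ref{teo:bound}}\label{sec:proof}

We begin by recalling the form carried by the image of an element $x\in\gog$ (compare \cite{KP}). Set $F=\im x$. Since $\ker x=F^\perp$, the formula
\[
\langle xe,f\rangle=(e,f),\qquad e\in E,\ f\in F,
\]
defines a non-degenerate bilinear form on $F$. From $(e,xe')=-(xe,e')$ we get
\begin{equation}\label{eq:simmetria}
\langle f,f'\rangle=-(-1)^\eps\langle f',f\rangle .
\end{equation}
Thus $F$ is symplectic if $E$ is orthogonal, and orthogonal if $E$ is symplectic. Moreover $\langle xf,f'\rangle=(f,f')=-\langle f,xf'\rangle$, so that $x|_F$ belongs to the Lie algebra of the new form.

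The next lemma is Flanders' argument \cite{Fl}, expressed in terms of this form. We will use it both in $E$ and in $F$.

\begin{lemma}\label{lemma:flanders}
Let $x,y\in\gog$, and suppose that $\rk(x+ty)\leq\rk(x)$ for all $t\in\mathbb C$. Then $y(\ker x)$ is contained in $\im x$, and it is isotropic for $\langle\,,\rangle$.
\end{lemma}

\begin{proof}
Write $E=U\oplus\ker x$. In a basis adapted to this decomposition, the matrix of the bilinear form $(e,(x+ty)e')$ is
\[
\begin{pmatrix}X+tY_{11}&tY_{12}\\ tY_{21}&tY_{22}\end{pmatrix},
\]
with $X$ invertible. For small $t$, the assumption forces the Schur complement $tY_{22}-t^2Y_{21}(X+tY_{11})^{-1}Y_{12}$ to vanish. Hence $Y_{22}=0$ and $Y_{21}X^{-1}Y_{12}=0$.

The first equality says that $y(\ker x)\subset(\ker x)^\perp=\im x$. Let $e,e'\in\ker x$. Then $ye=xu$ with $u=X^{-1}Y_{12}e\in U$, and the second equality says that $(e',yu)=0$. Therefore $\langle ye,ye'\rangle=(u,ye')=0$.
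\end{proof}

For the rest of the section we fix $x\in\calO$, and we write $r=r_1$ and $F=\im x$. Let $M$ be a complement of $F\cap\ker x$ in $\ker x$. It is non-degenerate, and its orthogonal complement $E_0=M^\perp$ contains $F$. Moreover
\[
\dim E_0=r+\dim(F\cap\ker x)\leq2r .
\]
Decompose $M$ as the orthogonal sum of a subspace $M_0$ of dimension at most $1$ and of $s$ hyperbolic planes. For $1\leq i\leq s$, let the $i$-th plane be spanned by isotropic vectors $v_i,v_{-i}$ with $(v_i,v_{-i})=1$. Notice that $s\leq N/2$.

The connected isometry group of $M$ is a subgroup of $G$ which fixes $x$. Let $B_M$ be its Borel subgroup defined by the isotropic flag with basis $v_1,\dots,v_s$, and let $T_M\subset B_M$ be the diagonal torus.

\begin{lemma}\label{lemma:pesi}
There is a subspace $V\subset\overline\calO$ of dimension $\bar d_\calO$ which contains $x$ and has the form
\[
V=V_0\oplus\bigoplus_{i=1}^s\big(A_i\cdot v_i\oplus A_{-i}\cdot v_{-i}\big),
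\]
where $\dim V_0\leq r^2$ and the $A_{\pm i}$ are subspaces of $F$ with the following properties:
\begin{itemize}
\item[i)] $A_{-i}\subset A_j\subset A_i$ and $A_{-i}\subset A_{-j}\subset A_i$ whenever $1\leq i<j\leq s$;
\item[ii)] $\langle A_i,A_j\rangle=0$ for all distinct $i,j\in\{\pm1,\dots,\pm s\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The subspaces of $\overline\calO$ of dimension $\bar d_\calO$ which contain $x$ form a non-empty closed subset of a Grassmannian, and this subset is stable under $B_M$. As in \cite{DKK} and \cite{PY} we apply the Borel fixed point theorem, and we let $V$ be a fixed point of $B_M$.

We have $\gog=\gog(E_0)\oplus E_0\cdot M\oplus\gog(M)$. By Lemma \ref{lemma:flanders} every $y\in V$ maps $M$ into $F$, so $V\subset\gog(E_0)\oplus F\cdot M$. The stated decomposition is then the decomposition of $V$ into weight spaces for $T_M$. The zero weight space $V_0$ is a space of nilpotent elements in $\gog(E_0\oplus M_0)$. This Lie algebra has rank at most $r$, hence at most $r^2$ positive roots, and $\dim V_0\leq r^2$ by \eqref{eq:PY}.

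For $1\leq i<j\leq s$, the Lie algebra of $B_M$ contains $v_i\cdot v_{-j}$ and $v_i\cdot v_j$. Up to signs, the former sends $v_j$ to $v_i$ and $v_{-i}$ to $v_{-j}$, while the latter sends $v_{-j}$ to $v_i$ and $v_{-i}$ to $v_j$. Both kill $F$, so i) follows from \eqref{eq:bracket}.

Finally let $a\in A_i$ and $b\in A_j$ with $i\neq j$. The image of $M$ under $a\cdot v_i+b\cdot v_j\in V$ contains $a$ and $b$. Thus ii) follows from Lemma \ref{lemma:flanders}.
\end{proof}

Fix such a subspace $V$. For $1\leq i\leq s-1$ we have $A_{-i}\subset A_{i+1}\subset A_i$. By property ii), both $A_{-i}$ and $A_{i+1}$ are therefore isotropic in $F$. Set
\[
\sigma_i=\dim A_{-i}+\dim A_{i+1}.
\]
Then $\sigma_i\leq r$, with equality only if $A_{-i}=A_{i+1}$ has dimension $r/2$.

If $s=0$, then $\bar d_\calO\leq r^2$ and there is nothing to prove, so we assume $s\geq1$. The subspaces $A_1$ and $A_{-s}$ are orthogonal in $F$, so the sum of their dimensions is at most $r$. Hence
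\begin{equation}\label{eq:somma}
\bar d_\calO\leq r^2+r+\sum_{i=1}^{s-1}\sigma_i .
\end{equation}
The first part of Theorem \ref{teo:bound} is thus a consequence of the following estimate.

\begin{proposition}\label{prop:sigma}
For $1\leq i\leq s-1$ we have $\sigma_i\leq\delta(\calO)$.
\end{proposition}

\begin{proof}
Write $A=A_{-i}$ and $A'=A_{i+1}$. Let $\xi=x|_F$, and set $R=\im\xi$ and $K=\ker\xi$. Then $\dim R=r_2$, and $R$ is the orthogonal of $K$ for $\langle\,,\rangle$. For $a,b\in F$, denote by $a*b$ the analogue of $a\cdot b$ for the form of $F$, namely
\[
(a*b)(f)=\langle b,f\rangle\,a+(-1)^\eps\langle a,f\rangle\,b .
\]

\begin{claim}\label{claim1}
\textit{Let $z$ be a sum of two elements of the form $a*b$, with $a\in A$ and $b\in A'$. Then $\rk(\xi+z)\leq\rk(\xi)$.}
\end{claim}

Write $z=\sum_p a_p*b_p$, where $p$ runs over $\{i,i+1\}$. For both values of $p$ we have $A\subset A_{-p}$ and $A'\subset A_p$. Therefore
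\[
y=x+\sum_p\big(a_p\cdot v_{-p}+b_p\cdot v_p\big)
\]
belongs to $V$. Define an injective linear map $\iota:F\to E$ by
\[
\iota(f)=f-\sum_p\big(\langle f,a_p\rangle\,v_{-p}+\langle f,b_p\rangle\,v_p\big).
\]
Since $A'$ is isotropic in $F$ and contains $A$, the map $\iota$ is the identity on $A'$.

If $e\in E_0$, $a\in F$ and $v\in M$, then $(a\cdot v)(e)=-(e,a)v=-\langle xe,a\rangle v$. It follows that $ye=\iota(xe)$ for all $e\in E_0$. Moreover $yv_{-p}=b_p$ and $yv_p=(-1)^\eps a_p$. Using \eqref{eq:simmetria}, for $f\in F$ we obtain
\[
y\,\iota(f)=\iota(\xi f)-\sum_p\big(\langle f,a_p\rangle\,b_p+(-1)^\eps\langle f,b_p\rangle\,a_p\big)
=\iota(\xi f)+zf=\iota\big((\xi+z)f\big).
\]
Hence $y^2(E_0)=\iota\big((\xi+z)F\big)$, and $\rk(\xi+z)\leq\rk(y^2)\leq r_2$.
\hfill$\bigtriangleup$

\medskip

The elements $z$ of Claim \ref{claim1} form a cone, so we may apply Lemma \ref{lemma:flanders} in $F$. It shows that $z(K)\subset R$, and that $z(K)$ is isotropic for the form which $\xi$ defines on $R$. This form is symmetric if $\eps=0$ and skew-symmetric if $\eps=1$.

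\begin{claim}\label{claim2}
\textit{If $\dim A'/(A'\cap R)>\eps$, then $A$ is an isotropic subspace of $R$ for the form defined by $\xi$.}
\end{claim}

Notice that vectors of $F$ which are linearly independent modulo $R$ define linearly independent functionals on $K$.

Suppose that $\eps=0$. If $a\in A$ were not in $R$, then $(a*a)(K)=\mathbb Ca$ would not be contained in $R$. So $A\subset R$. Choose $b\in A'$ outside $R$. For every $a\in A$, the subspace $(a*b)(K)=\mathbb Ca$ is isotropic in $R$. As the form of $R$ is symmetric, $A$ is isotropic.

Suppose that $\eps=1$. If $a\in A$ were not in $R$, we could find $b\in A'$ such that $a,b$ are independent modulo $R$, and then $(a*b)(K)=\mathbb Ca+\mathbb Cb$ would not be contained in $R$. So again $A\subset R$. Choose $b,b'\in A'$ independent modulo $R$. For all $a,a'\in A$, the subspace $(a*b+a'*b')(K)=\mathbb Ca+\mathbb Ca'$ is isotropic in $R$. Hence so is $A$.
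\hfill$\bigtriangleup$

\medskip

\textit{Conclusion of the proof.} We know that $\dim A\leq\dim A'\leq\lfloor r_1/2\rfloor$. In the situation of Claim \ref{claim2} we also have $\dim A\leq\lfloor r_2/2\rfloor$, so that $\sigma_i\leq\lfloor r_1/2\rfloor+\lfloor r_2/2\rfloor$. Otherwise $\dim A'\leq r_2+\eps$, so that $\sigma_i\leq2\min(\lfloor r_1/2\rfloor,r_2+\eps)$.
\end{proof}

We now turn to the second part of Theorem \ref{teo:bound}.

\begin{proposition}\label{prop:lagrangiano}
Suppose that $r=2k$, and that $\sigma_i=r$ for some $i\leq s-k-1$. Then $\calO=\calO(\nu)$ for a partition $\nu$ of $k$.
\end{proposition}

\begin{proof}
The subspace $A=A_{-i}=A_{i+1}$ has dimension $k$, so it is its own orthogonal in $F$. By Lemma \ref{lemma:pesi} i) we have $A_{\pm j}=A$ for all $j>i+1$. Let $M'$ be the span of the corresponding vectors $v_{\pm j}$. It is non-degenerate of dimension at least $2k$, and $A\cdot M'\subset V$.

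For $a,b\in A$, the element $w=a\cdot v_s+b\cdot v_{-s}$ lies in $V$, hence it is nilpotent. A direct computation gives $\tr(w^2)=-4(a,b)$. Thus $A$ is isotropic also for the form of $E$. Let $A^\perp$ be its orthogonal in $E$. If $e\in A^\perp$, then $\langle xe,A\rangle=(e,A)=0$, and therefore $xe\in A$. So $x$ stabilizes $A$ and acts as zero on $A^\perp/A$.

Let $\nu$ be the Jordan type of $x|_A$, and let $\gon=A\cdot A^\perp$ be the nilradical of the stabilizer of $A$. By the definition of induction, $\calO(\nu)$ meets $x+\gon$ in a dense subset. Since $x\in\calO$, it is enough to prove that $x+\gon\subset\overline\calO$.

Let $Q$ be the identity component of the subgroup of $G$ which fixes $A$ pointwise. Its Lie algebra is $\goq=A^\perp\cdot A^\perp$. The affine space $x+\gon$ consists of the elements of $\gog$ which agree with $x$ on $A$ and map $A^\perp$ into $A$, so it is stable under $Q$. We get a morphism
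\[
Q\times(x+A\cdot M')\longrightarrow x+\gon ,
\]
whose image is contained in $\overline\calO$ because $x+A\cdot M'\subset V$. We show that it is dominant.

Take a basis $a_1,\dots,a_k$ of $A$ and linearly independent vectors $m_1,\dots,m_k\in M'$, and set $y=x+\sum_l a_l\cdot m_l$. Then $y(M')=A$ and $y(A^\perp)\subset A$. The image of the differential at $(1,y)$ is $[\goq,y]+A\cdot M'$. If $u\in A^\perp$ and $m\in M'$, then $u\cdot m\in\goq$, and \eqref{eq:bracket} gives
\[
u\cdot(ym)=[y,u\cdot m]-(yu)\cdot m\in[\goq,y]+A\cdot M' .
\]
The elements $u\cdot(ym)$ span $\gon$, so the differential is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:bound}]
Part i) follows from \eqref{eq:somma} and Proposition \ref{prop:sigma}.

Consider part ii). If $r$ is odd, then $\sigma_i\leq r-1$ for all $i$. If $r=2k$ and $\calO$ is not of the form $\calO(\nu)$ with $\nu\vdash k$, then by Proposition \ref{prop:lagrangiano} the equality $\sigma_i=r$ holds for at most $k\leq r-1$ indices. In both cases
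\[
\sum_{i=1}^{s-1}\sigma_i\leq(r-1)s\leq\tfrac12(r-1)N ,
\]
and we conclude by \eqref{eq:somma}.
\end{proof}

\section{The counterexamples}\label{sec:controesempi}

We now prove Theorem \ref{teo1}. Call an integer \textit{constrained} if it is even and $\eps=0$, or if it is odd and $\eps=1$. The Jordan types occurring in $\gog$ are the partitions of $N$ whose non-zero constrained parts have even multiplicity. Among those which are dominated by a given partition $\pi$ there is a largest one, called the \textit{collapse} of $\pi$. It is obtained by repeating the following step \cite[Lemma 6.3.3]{CM}: take the largest constrained part $q$ of odd multiplicity, subtract $1$ from its last occurrence, and add $1$ to the first part which is smaller than $q-1$. Partitions are extended by zeros when needed.

The following lemma is a well known consequence of the description of induction in terms of partitions.

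\begin{lemma}\label{lemma:induzione}
Suppose that an orbit of type $\lambda$ is induced from the orbit $0\times\calO''$ of $\gogl_m\oplus\gog_{N-2m}$, where $m\geq1$ and $\calO''$ has type $\mu$. Let $\pi$ be obtained by adding $2$ to the first $m$ parts of $\mu$. Then one of the following holds:
\begin{itemize}
\item[i)] $\lambda=\pi$, and in particular $\lambda_m-\lambda_{m+1}\geq2$;
\item[ii)] $\lambda_m=\lambda_{m+1}$ is an unconstrained part of multiplicity exactly $2$, and $\pi$ is obtained from $\lambda$ by replacing these two parts with $\lambda_m+1$ and $\lambda_m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorem 7.3.3]{CM}, $\lambda$ is the collapse of $\pi$. If $\lambda\neq\pi$, then $q=\mu_m=\mu_{m+1}$ is constrained and occurs an odd number of times among $\mu_1,\dots,\mu_m$. The collapse then consists of one step, which replaces $(\pi_m,\pi_{m+1})=(q+2,q)$ with $(q+1,q+1)$. All the other parts are at least $q+2$ or at most $q$.
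\end{proof}

We first bound the dimension of the subspaces obtained by induction.

\begin{proposition}\label{prop:indotti}
Let $\calO$ be as in Theorem \ref{teo1}. Then $\calO$ is not rigid, and if $\calO=\Ind_\gol^\gog(\calO')$ with $\gol\neq\gog$, then
\[
d_{\calO'}+\dim\gop^{nil}\leq
\begin{cases}
\frac{19}2N+57&\text{if }\gog=\goso_N,\\[2pt]
\frac92N+21&\text{if }\gog=\gosp_N.
\end{cases}
\]
\end{proposition}

\begin{proof}
For a nilpotent orbit $\Omega$ in a reductive Lie algebra, set $c(\Omega)=\frac12\dim\Omega-d_\Omega$. This number is additive on products, and it vanishes on the orbits of $\gogl_m$. Since $\dim\calO=\dim\calO'+2\dim\gop^{nil}$, we have
\begin{equation}\label{eq:difetto}
d_{\calO'}+\dim\gop^{nil}=\tfrac12\dim\calO-c(\calO').
\end{equation}
As $\overline{\calO'}+\gop^{nil}\subset\overline\calO$, the same formula shows that $c$ never increases under induction.

Write $\gol$ as the sum of some general linear Lie algebras and of a factor $\gog_{N_0}$ with $N_0<N$. Let $\calO_0$ be the component of $\calO'$ in $\gog_{N_0}$, so that $c(\calO')=c(\calO_0)$. The other components of $\calO'$ are Richardson. By the transitivity of induction, $\calO$ is therefore induced from $0\times\dots\times0\times\calO_0$ in a Levi subalgebra $\gogl_m\oplus\gogl_{m_2}\oplus\dots\oplus\gogl_{m_t}\oplus\gog_{N_0}$. Inducing in stages, we see that $\calO$ is induced from an orbit $0\times\calO''$ of $\gogl_m\oplus\gog_{N-2m}$ with $c(\calO'')\leq c(\calO_0)$. By \eqref{eq:difetto}, it is enough to prove the inequality for $\calO'=0\times\calO''$.

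\begin{itemize}
\item Let $\gog=\goso_N$. Consecutive parts of $(5^3,4^2,3^2,2^2,1^{N-33})$ differ by at most $1$, and the only odd part of multiplicity $2$ is $3$. By Lemma \ref{lemma:induzione}, we have $m=6$ and $\calO''$ has type $(3^3,2^6,1^{N-33})$. For this orbit $r_1=12$ and $r_2=3$, so $\delta(\calO'')=7$. Theorem \ref{teo2} and \eqref{eq:nilradical} give
\[
d_{\calO''}+\dim\gop^{nil}\leq\tfrac72(N-12)+156+6(N-12)+15=\tfrac{19}2N+57 .
\]

\item Let $\gog=\gosp_N$. No even part of $(4^3,2^3,1^{N-18})$ has multiplicity $2$, and the only consecutive parts which differ by at least $2$ are the third and the fourth. Hence $m=3$ and $\calO''$ has type $(2^6,1^{N-18})$. For this orbit $r_1=6$ and $r_2=0$, so $\delta(\calO'')=3$, and
\[
d_{\calO''}+\dim\gop^{nil}\leq\tfrac32(N-6)+42+3(N-6)+6=\tfrac92N+21 .
\]
\end{itemize}
In both cases $\calO$ is indeed induced from $0\times\calO''$ by \cite[Theorem 7.3.3]{CM}, so it is not rigid.
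\end{proof}

It remains to exhibit larger ideals. Let $E=\bigoplus_{i\in\mathbb Z}E(i)$ be a grading such that $(E(i),E(j))=0$ unless $i+j=0$, and set
\[
\goa=\sum_{i+j\geq2}E(i)\cdot E(j).
\]
This is the space of the elements of $\gog$ which raise degrees by at least $2$. Up to conjugation the grading is defined by a dominant cocharacter, and then $\goa$ is an ad-nilpotent ideal. If the grading comes from an $\mathfrak{sl}_2$-triple of a nilpotent orbit, then $\goa$ is the \textit{Dynkin ideal} of that orbit, and it is associated with it (see \cite[Section 3]{PY}). The same holds in $\gogl_N$.

\begin{proof}[Proof of Theorem \ref{teo1}]
i) Let $\goa$ be the Dynkin ideal of $\calO$. The spaces $E(4)$, $E(3)$, $E(2)$, $E(1)$, $E(0)$ have dimensions $3,2,5,4,N-28$. The summands $E(i)\cdot E(j)$ with $i,j>0$ contribute $\binom{14}2=91$ to $\dim\goa$. Those with $j=0$ contribute $10(N-28)$, and those with $(i,j)=(4,-1),(4,-2),(3,-1)$ contribute $12+15+8$. Thus
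\[
d_{\max}(\calO)\geq10N-154=\big(\tfrac{19}2N+57\big)+\tfrac12N-211 ,
\]
and we conclude by Proposition \ref{prop:indotti}.

ii) Choose the grading so that $E(4)$, $E(3)$, $E(2)$, $E(1)$, $E(0)$ have dimensions $1,1,3,2,N-14$. In $\gogl_N$ this is the grading of an $\mathfrak{sl}_2$-triple of type
\[
\pi=(5,4,3^2,2,1^{N-17}).
\]
Hence the Jordan type of every element of $\goa$ is dominated by $\pi$, and so by its collapse. The first step of the collapse gives $(4^3,3,2,1^{N-17})$, and the second one gives $(4^3,2^3,1^{N-18})$. Therefore $\goa\subset\overline\calO$.

To see that $\goa$ meets $\calO$, write $E$ as the orthogonal sum of the following graded symplectic spaces:
\begin{itemize}
\item a space with a basis in degrees $3,1,-1,-3$, and one with a basis in degrees $1,-1$;
\item $U\oplus U^*$ and $U'\oplus U'^*$, where $U$ has a basis in degrees $4,2,0,-2$ and $U'$ has a basis in degrees $2,0$;
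\item a space of dimension $N-18$ in degree $0$.
\end{itemize}
The first two spaces carry regular nilpotent symplectic operators of degree $2$, of types $(4)$ and $(2)$. Single Jordan blocks of degree $2$ on $U$ and on $U'$ give symplectic operators of types $(4,4)$ and $(2,2)$ on the next two. The sum of these operators lies in $\goa\cap\calO$.

So $\goa$ is associated with $\calO$. Counting as before, we find
\[
d_{\max}(\calO)\geq\dim\goa=28+5(N-14)+(2+3+2)=\big(\tfrac92N+21\big)+\tfrac12N-56 ,
\]
and the claim follows again from Proposition \ref{prop:indotti}.
\end{proof}

\end{document}
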